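\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, tikz}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}
\title{Planar graphs of girth at least six are acyclically $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper vertex coloring is acyclic if every cycle receives at least three colors. Borodin, Kostochka and Woodall [J. London Math. Soc. 60 (1999) 344--352] proved that planar graphs of girth at least seven are acyclically $3$-colorable, and that four colors suffice for girth five and six. We show that three colors suffice for girth six. This follows from an extension theorem: in a planar graph of girth at least six, every $3$-coloring of a $6$- or $7$-cycle extends to the whole graph without creating a new bichromatic cycle or a new bichromatic path between precolored vertices. The extension theorem is false for $8$-cycles.

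Keywords: Acyclic coloring; Planar graph; Girth; Precoloring extension; Discharging
\end{abstract}

\section{Introduction}
Graphs are finite and simple unless we call them multigraphs. A subgraph of a properly colored graph is \textbf{bichromatic} if at most two colors occur on it. A proper vertex coloring is \textbf{acyclic} if no cycle is bichromatic. The \textbf{acyclic chromatic number} $\chi_{a}(G)$ is the least number of colors in an acyclic coloring of $G$. A graph is \textbf{acyclically $k$-choosable} if an acyclic coloring can be chosen from any lists of size $k$.

Gr\"{u}nbaum \cite{Gr} introduced acyclic coloring and conjectured that five colors suffice for planar graphs. This was confirmed by Borodin \cite{B}. Kostochka and Mel'nikov \cite{KM} showed that five colors may be needed even for bipartite planar graphs, so excluding triangles does not help. Excluding longer cycles does.

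\begin{theorem}[Borodin, Kostochka and Woodall \cite{BKW}]\label{BKW}
Let $G$ be a planar graph of girth $g$. If $g \geq 5$, then $\chi_{a}(G) \leq 4$. If $g \geq 7$, then $\chi_{a}(G) \leq 3$.
\end{theorem}

The second statement has been extended in several directions. Borodin and Ivanova \cite{BI} proved that planar graphs without cycles of length $4$ to $11$ are acyclically $3$-choosable. Montassier, Ochem and Raspaud \cite{MOR} obtained the same conclusion for all graphs of maximum average degree less than $\frac{8}{3}$. The next theorem includes the planar graphs of girth at least seven.

\begin{theorem}[Borodin, Chen, Ivanova and Raspaud \cite{BCIR}]\label{BCIR}
Every graph of girth at least seven and maximum average degree less than $\frac{14}{5}$ is acyclically $3$-choosable.
\end{theorem}

Planar graphs of girth six can have average degree arbitrarily close to $3$, and to our knowledge it has remained open since \cite{BKW} whether they may require a fourth color. We prove that they do not. For the induction we need a stronger notion than acyclicity.

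\begin{definition}
Let $C$ be a cycle in a graph $H$. A \textbf{$C$-path} is a nontrivial path that has both ends on $C$ but has no other vertex and no edge on $C$. A proper coloring of $H$ is \textbf{safe} (with respect to $C$) if no $C$-path and no cycle other than $C$ is bichromatic.
\end{definition}

\begin{theorem}\label{MAIN}
Let $G$ be a planar graph of girth at least six, and let $C$ be a cycle of length at most seven in $G$. Then every proper $3$-coloring of $C$ extends to a safe $3$-coloring of $G$.
\end{theorem}

\begin{remark}
Seven cannot be replaced by eight. Give two opposite vertices of an $8$-cycle $C$ the same color and add a common neighbor. The resulting $C$-path is bichromatic in every extension.
\end{remark}

Theorem~\ref{MAIN} gives the announced improvement of Theorem~\ref{BKW}.

\begin{theorem}\label{SIX}
Every planar graph of girth at least six is acyclically $3$-colorable.
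\end{theorem}
\begin{proof}
If there is a cycle of length at most seven, color it properly using all three colors and apply Theorem~\ref{MAIN}. Otherwise, take a vertex $v$ of degree at most two, which exists by Euler's formula. Delete $v$, and join its neighbors if it has two. The new graph has an acyclic $3$-coloring by induction. The neighbors of $v$ have distinct colors, so any color missing from them can be given to $v$.
\end{proof}

Some shorter cycles can also be allowed.

\begin{corollary}
If a planar graph $G$ has an edge $uv$ lying on all its cycles of length at most five, then $G$ is acyclically $3$-colorable.
\end{corollary}
\begin{proof}
If $u$ and $v$ have a common neighbor $z$, replace $uv$ by a path of length four, which forms a $6$-cycle $C$ with $uzv$. Otherwise, replace $uv$ by two paths of length three, which form a $6$-cycle $C$. The new graph is planar and has girth six. Color $C$ properly with different colors on $u$ and $v$, and take a safe extension. A bichromatic cycle of $G$ would have to contain $uv$, and the rest of it would be a bichromatic $C$-path.
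\end{proof}

Our proof uses several known ideas. Safe extension is an analogue of the superextension of a precolored cycle, which Liu and Yu \cite{LY} and Lu, Rao, Wang and Wang \cite{LRWW} combined with vertex identification to partition planar graphs into an independent set and a forest; see also Borodin and Glebov \cite{BG}. Folding a face without creating short cycles is in the spirit of the folding lemma of Klostermeyer and Zhang \cite{KZ}. Configurations with many vertices of degree two, as in Lemmas~\ref{BASIC}(a) and~\ref{ADJ}, are standard in acyclic coloring; compare \cite{BKW, BCIR}. The main work concerns vertices of degree three with one neighbor of degree two, where we use folding to control bichromatic paths as well as colors.

The rest of this section fixes notation. Section~\ref{sec:2} contains the proof of Theorem~\ref{MAIN}, and Section~\ref{sec:3} lists the questions that remain.

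A $k$-vertex is a vertex of degree $k$, and a $k^{+}$-vertex has degree at least $k$. Faces are named in the same way by their lengths. We write $[v_{1}v_{2}\dots v_{k}]$ for a face with this boundary cycle, and use the same letter for a face and its boundary. A bounded face is an \textbf{inner face}. A \textbf{corner} of a face is a path $sut$ on its boundary. If $sut$ is a corner of two different faces, then $u$ is a $2$-vertex.

From now on, a coloring is a proper coloring with colors $1, 2, 3$. Let $H$ be a colored graph containing $C$, and let $i, j$ be distinct colors. Take the subgraph induced by the vertices of colors $i$ and $j$, delete the edges of $C$, and identify all its vertices on $C$. Call the resulting multigraph $H_{ij}$. The coloring is safe if and only if $H_{12}$, $H_{13}$ and $H_{23}$ are forests. Two vertices are \textbf{$ij$-linked} if they lie in the same component of $H_{ij}$. Two vertices of the same color $i$ are \textbf{doubly linked} if they are $ij$-linked for both $j \neq i$. We often use the following without mention.

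\begin{observation}\label{OBS}
Suppose that $u \notin V(C)$ has exactly two neighbors $s, t$ in $H$, and that $H - u$ is safely colored. If $s$ and $t$ have different colors, then it is safe to give $u$ the third color. If both have color $i$, then it is safe to give $u$ the color $j \neq i$ if and only if $s$ and $t$ are not $ij$-linked in $H - u$.
\end{observation}

\section{Proof of Theorem~\ref{MAIN}}\label{sec:2}
Suppose that a coloring $\phi$ of $C$ has no safe extension to $G$, and choose this counterexample with $|V(G)|$ minimum. Fix a plane embedding of $G$. All colorings of graphs containing $C$ are understood to extend $\phi$.

By the girth condition, a cycle of length at most eight has no chord. If such a cycle has exactly one vertex inside, of degree at least two, then it is an $8$-cycle and that vertex is a $2$-vertex incident with two $6$-faces.

\begin{lemma}\label{FIRST}
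\text{}
\begin{enumerate}[label = (\alph*)]
\item $G$ is $2$-connected.
\item Every cycle of length at most seven bounds a face. In particular, we may assume that $C$ bounds the outer face.
\item If $|C| = 7$, then no inner $7$-face shares a path of length three with $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $G$ is the union of two graphs $G_{1} \supseteq C$ and $G_{2}$, each with fewer vertices, that share at most one vertex. By minimality, $G_{1}$ has a safe coloring. The proof of Theorem~\ref{SIX} for $G_{2}$ only invokes Theorem~\ref{MAIN} for graphs smaller than $G$, so $G_{2}$ has an acyclic coloring. After permuting colors on $G_{2}$, we obtain a safe coloring of $G$.

(b) If $C$ has vertices on both sides, extend $\phi$ safely to each side; the union is safe. So we may take $C$ as the outer cycle. Suppose that another cycle $Z$ of length at most seven has vertices inside. Delete them and color the rest safely. Then extend the coloring of $Z$ to its inside, safely with respect to $Z$. A bichromatic cycle or $C$-path using an edge inside $Z$ would contain a bichromatic cycle or $Z$-path forbidden in this second extension. Thus the coloring of $G$ is safe.

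(c) The two inner vertices of such a path are $2$-vertices, and by (b) the path is on no $6$-cycle. Replace it by a path of length two, and color the new vertex properly. The smaller graph has girth at least six, and its safe coloring gives one of $G$.
\end{proof}

To control $8$-cycles as well, we work in a suitable disc. Call an $8$-cycle \textbf{peripheral} if exactly one inner face lies outside it, and this is a $6$-face. Among the non-peripheral cycles of length at most eight with at least two vertices inside, choose a cycle $K$ with the fewest faces inside. The cycle $C$ is a candidate, and either $K = C$ or $|K| = 8$. Let $D$ consist of $K$ and everything inside it.

\begin{lemma}\label{REPLACE}
Let $D'$ be a plane graph of girth at least six with outer cycle $K$ and with fewer vertices than $D$. Then the graph $G'$ obtained from $G$ by replacing $D$ with $D'$ has a safe coloring.
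\end{lemma}
\begin{proof}
By minimality, it suffices to check the girth of $G'$. We may assume that $|K| = 8$. A cycle of length at most five in $G'$ must contain a $K$-path inside $K$ and a $K$-path $Q$ outside $K$. Each has length at least two, with equality only if its ends are opposite on $K$. It follows that $Q$ has opposite ends and has length two or three. The two cycles of $K \cup Q$ through $Q$ have length at most seven, so they bound faces of $G$. One of them encloses the inside of $K$ and is therefore $C$. The other bounds the only inner face outside $K$. If $Q$ has length two, then $K$ is peripheral. If it has length three, then Lemma~\ref{FIRST}(c) is violated.
\end{proof}

From here on, degrees and faces refer to $D$, while links refer to the whole colored graph. A vertex of $D - V(K)$ is \textbf{internal}. An internal $2$-vertex is \textbf{thin}, and every other vertex of $D$ is \textbf{thick}. Note that a thick neighbor of an internal vertex is a $3^{+}$-vertex. For an internal vertex $u$, let $s(u)$ and $t(u)$ be the numbers of its thick and thin neighbors, respectively.

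\begin{lemma}\label{CORNER}
If $sut$ is a corner of an inner face $f$ and $\deg(u) \geq 3$, then every $s$--$t$ path of length at most five in $D$ lies on $f$.
\end{lemma}
\begin{proof}
If the path contains $u$, then it is $sut$ by the girth condition. Otherwise it forms a cycle of length at most seven with $sut$. This cycle bounds a face with corner $sut$, which must be $f$.
\end{proof}

Most of our reductions fold a path onto a tree. The next lemma treats them together.

\begin{lemma}\label{FOLD}
Let $X$ be a nonempty set of internal vertices, and let $H = G - X$. Let $U_{1}, \dots, U_{k}$ be disjoint vertex sets with $k \leq 4$, and let $P$ be a possibly empty path, all on the boundary of one inner face of $D - X$. Assume the following.
\begin{enumerate}[label = (F\arabic*)]
\item The vertices of each $U_{m}$ can be identified inside this face, simultaneously and without crossings. This turns $P$, if nonempty, into a tree once parallel edges coming from $P$ are merged.
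\item For $m < k$, every vertex of $U_{m+1}$ is joined to $U_{m}$ by an edge of $P$.
\item Every path of length at most five in $D - X$ between distinct vertices of the same $U_{m}$ is contained in $P$ and is not contained in $K$.
\end{enumerate}
Then $H$ has a safe coloring that is constant on each $U_{m}$ and has the following property.
\begin{enumerate}[label = ($\ast$)]
\item Any two paths of $H_{ij}$ leading from $U_{m}$ to $U_{n}$ have the same edges outside $P$. In particular, a path of $H_{ij}$ with both ends in $U_{m}$ uses only edges of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D'$ be the plane multigraph described in (F1), in which only edges of $P$ have been merged, and let $T$ be the image of $P$. Any two vertices of $K$ are joined by an arc of $K$ of length at most four. So by (F3) they are not identified, and $K$ is the outer cycle of $D'$.

We show that every cycle $Z$ of $D'$ has length at least six. We may assume that $Z$ contains one of the identified vertices. Cut $Z$ into segments at these vertices. At least one segment has an edge outside $T$. Such a segment lifts to a path or cycle of $D - X$ leading from some $U_{m}$ to some $U_{n}$, where $m \leq n$. By (F2), we can prolong it by $n - m$ edges of $P$ to a cycle, or to a path with both ends in $U_{m}$. By the girth condition and (F3), the segment has length at least $6 - (n - m) \geq 3$. If there are two such segments, we are done. If there is only one, then the rest of $Z$ is the path of length $n - m$ in $T$, and we are done again.

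Take a safe coloring of the graph $G'$ in Lemma~\ref{REPLACE}, and pull it back to $H$. Walks of $H_{ij}$ map to walks of the forest $G'_{ij}$, and an edge outside $P$ shares its image with no other edge. A closed walk in a forest cannot use an edge exactly once. This proves ($\ast$), and shows that any cycle of $H_{ij}$ uses only edges of $P$.

Such a cycle would come from a bichromatic $C$-path $R \subseteq P$. The ends of $R$ are distinct in $G'$, and the path between them in $T$ is bichromatic, so that path lies on $C$. Its edges are then edges of $P$, since no other edges were merged. Thus $P$ contains two different paths between the ends of $R$, which is impossible. Hence the coloring of $H$ is safe.
\end{proof}

In the applications, (F1) and (F2) are immediate. The last requirement of (F3) will hold because each relevant subpath of $P$ contains a corner of an inner face of $D$ at a $3^{+}$-vertex, and such a corner is not contained in $K$. When $P$ is empty, ($\ast$) says that the identified vertices are not linked in any pair of colors.

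\begin{lemma}\label{BASIC}
Let $u$ be an internal vertex.
\begin{enumerate}[label = (\alph*)]
\item If $s(u) = 0$, then $t(u) \geq 6$. If $s(u) = 1$, then $t(u) \geq 4$. In particular, two adjacent $2$-vertices both lie on $K$.
\item If $s(u) = 2$ and the two thick neighbors are not consecutive around $u$, then $t(u) \geq 4$.
\item If $u$ is thin, then it is incident with a $6$-face and with no $8^{+}$-face.
\item Every $K$-path in $D$ has length at least four.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (b), let $X$ consist of $u$ and its thin neighbors. Call the other neighbors of these thin vertices the \emph{far ends}.

(a) Suppose not, and color $G - X$ safely. Some color occurs on no thick neighbor of $u$ and on at most one far end. Give this color to $u$. At most one thin neighbor of $u$ now has two equally colored neighbors. Color it differently from the thick neighbor of $u$, if there is one. The colors of the other thin neighbors are forced. No bichromatic cycle or $C$-path passes through $X$, a contradiction.

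(b) Suppose that $t(u) \leq 3$, and let $x, y$ be the thick neighbors. Since $xuy$ is not a corner, Lemma~\ref{FIRST}(b) shows that $D - X$ has no $x$--$y$ path of length at most five. Apply Lemma~\ref{FOLD} with $U_{1} = \{x, y\}$ and $P$ empty. We may assume that $x$ and $y$ have color $1$, and that color $2$ occurs on at most one far end. Color $u$ with $2$, and use $3$ on the thin neighbor leading to that far end, if it exists. The remaining colors are forced. The coloring is safe because $x$ and $y$ are not $12$-linked in $G - X$.

(c) Let $a, b$ be the neighbors of $u$. If $u$ is on no $6$-face, then it is on no $6$-cycle of $D$. Applying Lemma~\ref{REPLACE} to $D - u + ab$ gives different colors to $a$ and $b$, and the coloring extends to $u$.

Suppose that an $8^{+}$-face contains the path $yaub$. By (a), $\deg(a) \geq 3$. By Lemma~\ref{CORNER} at $yau$, there is no $y$--$b$ path of length at most four in $D - u$. Apply Lemma~\ref{REPLACE} to $D - u + yb$. If $a$ and $b$ have the same color $i$, and $y$ has color $j$, then the edge $yb$ shows that $a$ and $b$ are not $ij$-linked in $G - u$. So the coloring extends to $u$ in every case.

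(d) A $K$-path $R$ of length at most three divides $D$ into two parts, bounded by cycles of total length at most $14$. Either both cycles bound faces, or $|K| = 8$, $R$ has length three, and the cycles have lengths six and eight. In the latter case the $8$-cycle has at least two inner faces of $G$ outside it, so by the choice of $K$ it has at most one vertex inside. Since $D$ has at least two internal vertices, $R$ has length three in both cases. There is at most one internal vertex off $R$; it is thin and is adjacent to at most one inner vertex of $R$. Thus one inner vertex of $R$ is thin, and the other violates (a).
\end{proof}

An internal $3$-vertex $a$ with a thin neighbor $v$ is \textbf{minor}. Its other neighbors $x, y$ are thick by Lemma~\ref{BASIC}(a). The face with corner $xay$ is the \textbf{main face} of $a$, and the other neighbor $b$ of $v$ is the \textbf{partner} of $a$. We keep this notation in the next three lemmas.

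\begin{lemma}\label{SEVEN}
The main face $f$ of a minor vertex $a$ is a $7$-face.
\end{lemma}
\begin{proof}
Suppose not, and let $X = \{a, v\}$. If $f$ is an $8^{+}$-face, let $P$ be empty and $U_{1} = \{x, y\}$. Otherwise, write $f = [axpzp'y]$ and let $P = xpzp'y$. If $\deg(z) \geq 3$, let $U_{1} = \{p, p'\}$ and $U_{2} = \{x, y\}$. If $\deg(z) = 2$, let $U_{1} = \{x, z, y\}$. In this last case $p$ and $p'$ are $3^{+}$-vertices. Indeed, if $\deg(p) = 2$, say, then $xpzp'$ lies on $K$, and $xayp'$ contains a $K$-path contrary to Lemma~\ref{BASIC}(d).

In each case Lemma~\ref{CORNER} gives (F3), so Lemma~\ref{FOLD} gives a safe coloring of $G - X$ in which $x$ and $y$ have the same color. They are not both on $C$, say $x \notin V(C)$. By ($\ast$), any link from $x$ to $y$ starts with the only edge of $P$ at $x$. Hence $x$ and $y$ are not doubly linked, and we can color $a$ safely. Both colored neighbors of $a$ have the same color, so $a$ and $b$ are not doubly linked. Thus we can also color $v$, a contradiction.
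\end{proof}

\begin{lemma}\label{EIGHT}
\text{}
\begin{enumerate}[label = (\alph*)]
\item Let $u$ be an internal $3$-vertex, and let $sut$ be a corner of a $7$-face $f$. If $Z \neq f$ is a cycle of length at most eight in $D$ through $sut$, then the third neighbor of $u$ is a thin vertex incident with two $6$-faces, and $Z$ bounds their union.
\item Let $a$ be minor with main face $f$, and let $z \neq a$ be a neighbor of $x$. If a $z$--$y$ path of length at most five in $D - a$ does not lie on $f$, then it contains $b$, and $v$ is incident with two $6$-faces.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $Z$ were peripheral, then $sut$ would also be a corner of a $6$-face. So by the choice of $K$, at most one vertex lies inside $Z$. Since $Z \neq f$, there is exactly one, and it is a thin vertex incident with two $6$-faces. Hence $f$ lies outside $Z$, and the third edge at $u$ lies inside.

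(b) By Lemma~\ref{CORNER}, $D - a$ has no $x$--$y$ path of length at most four. Thus the given path avoids $x$, and it forms a cycle of length at most eight with $zxay$. Apply (a).
\end{proof}

\begin{lemma}\label{FLANK}
Let $a$ be a minor vertex.
\begin{enumerate}[label = (\alph*)]
\item If $[axwx'bv]$ is a $6$-face, then $x'$ is thick.
\item If $[ayqq'y'bv]$ is a $7$-face and $b$ is internal, then $\deg(q') = 2$.
\item If $b$ is internal, then the two neighbors of $b$ next to $v$ around $b$ are thick.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $x'$ is thin. By Lemma~\ref{CORNER}, we can apply Lemma~\ref{FOLD} with $X = \{x'\}$, $P = axw$ and $U_{1} = \{a, w\}$. Since the coloring does not extend to $x'$, the vertices $w$ and $b$ are doubly linked. Say that $a, w, b$ have color $1$ and $x$ has color $2$. By ($\ast$), $a$ is not $13$-linked to $w$, and hence not to $b$. So $v$ has color $2$, and we can safely recolor it with $3$. By Observation~\ref{OBS}, $a$ and $b$ are no longer $12$-linked. Since $w$ is $12$-linked to $a$ through $x$, it is not $12$-linked to $b$. Now color $x'$ with $2$, a contradiction.

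(b) Suppose that $\deg(q') \geq 3$. The other face at $v$ is a $6$-face $[axwx'bv]$, and $\deg(x') \geq 3$ by (a). Let
\[
X = \{a, v\}, \qquad P = wx'by'q'qy, \qquad U_{1} = \{w, b, y\}, \qquad U_{2} = \{y', q\}.
\]
The vertices of $P$ are distinct by the girth condition. We check (F3). For the pairs $w, b$ and $y', q$, use Lemma~\ref{CORNER}. A $y$--$b$ path of length at most five in $D - X$ forms a cycle with $yavb$. As $x$ is thick, Lemma~\ref{EIGHT}(a) at the corner $yav$ shows that this cycle is the given $7$-face. Finally, $w$ is not on the main face of $a$, so Lemma~\ref{EIGHT}(b) excludes a $w$--$y$ path of length at most five.

By Lemma~\ref{FOLD}, $G - X$ has a safe coloring in which $w$, $b$ and $y$ have the same color. Then $x$ and $y$ have different colors, and $a$ takes the third. This differs from the color of $b$, so $v$ can be colored, a contradiction.

(c) This follows from (a), (b) and Lemma~\ref{BASIC}(a),(c).
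\end{proof}

\begin{lemma}\label{ADJ}
No face contains a path $vaa'v'$ in which $a, a'$ are minor and $v, v'$ are thin.
\end{lemma}
\begin{proof}
Suppose otherwise. Let $b, b'$ be the partners of $a, a'$, and let $x, y$ be the neighbors of $a, a'$ off this path, respectively. No face contains $xaa'v'b'$, so this path is on no cycle of length at most seven. Delete $a, a', v, v'$ and add a new vertex adjacent to $x$ and $b'$. The girth is still at least six. By Lemma~\ref{REPLACE}, $G - \{a, a', v, v'\}$ has a safe coloring $\varphi$ in which $x$ and $b'$ are not doubly linked. We may assume that $\varphi(x) = 1$ and $\varphi(y) \in \{1, 2\}$.

In the following three cases, the colors of $v$ and $v'$ are forced unless specified, and no bichromatic path passes through the four restored vertices between two other vertices.
\begin{itemize}
\item If $\varphi(y) = 1$, use $2$ and $3$ on $a, a'$ so that $\varphi(a) \neq \varphi(b)$. If $\varphi(a') = \varphi(b')$, give $v'$ the color of $a$.
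\item If $\varphi(y) = 2$ and $\varphi(b') \neq 1$, color $(a, a')$ with $(3, 1)$. If $\varphi(b) = 3$, color $v$ with $2$.
\item If $\varphi(y) = 2$ and $\varphi(b) \neq 2$, color $(a, a')$ with $(2, 3)$. If $\varphi(b') = 3$, color $v'$ with $1$.
\end{itemize}
So $\varphi(y) = \varphi(b) = 2$ and $\varphi(b') = 1$. Try the colorings $(1, 3, 1, 3)$, $(1, 3, 1, 2)$ and $(3, 2, 1, 3)$ of $(v, a, a', v')$. The first fails only if $x, b'$ are $13$-linked, the second only if $y, b'$ are $12$-linked, and the third only if $x, y$ are $12$-linked. If all three fail, then $x$ and $b'$ are doubly linked, a contradiction.
\end{proof}

A minor vertex is \textbf{poor} if it has no neighbor on $K$ and its partner is also minor. Let $a$ be poor, with thin neighbor $v$ and partner $b$. Then both faces at $v$ are $6$-faces. For if $[ayqq'y'bv]$ were a $7$-face, Lemma~\ref{FLANK}(b) applied to $a$ and to $b$ would give $\deg(q) = \deg(q') = 2$, and $y$ would lie on $K$. We denote the two $6$-faces by $[axwx'bv]$ and $[ayw'y'bv]$, and the main face of $a$ by $f = [axprr'p'y]$; see Figure~\ref{POOR}.

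\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (a) at (0,0); \coordinate (v) at (1,0); \coordinate (b) at (2,0);
\coordinate (x) at (-0.4,1); \coordinate (w) at (1,1.3); \coordinate (xx) at (2.4,1);
\coordinate (y) at (-0.4,-1); \coordinate (ww) at (1,-1.3); \coordinate (yy) at (2.4,-1);
\coordinate (p) at (-1.5,1.3); \coordinate (r) at (-2.4,0.5);
\coordinate (rr) at (-2.4,-0.5); \coordinate (pp) at (-1.5,-1.3);
\draw (a)--(x)--(p)--(r)--(rr)--(pp)--(y)--(a)--(v)--(b);
\draw (x)--(w)--(xx)--(b)--(yy)--(ww)--(y);
\foreach \n in {a,v,b,x,w,xx,y,ww,yy,p,r,rr,pp}{\fill (\n) circle (1.6pt);}
\node[left] at (a) {$a$}; \node[above] at (v) {$v$}; \node[right] at (b) {$b$};
\node[above] at (x) {$x$}; \node[above] at (w) {$w$}; \node[above] at (xx) {$x'$};
\node[below] at (y) {$y$}; \node[below] at (ww) {$w'$}; \node[below] at (yy) {$y'$};
\node[above] at (p) {$p$}; \node[left] at (r) {$r$};
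\node[left] at (rr) {$r'$}; \node[below] at (pp) {$p'$};
\node at (-1.3,0) {$f$};
\end{tikzpicture}
\caption{The faces at a poor vertex $a$. Further edges are not shown.}
\label{POOR}
\end{figure}

\begin{lemma}\label{WTHICK}
If $a$ is poor, then $w$ and $w'$ are thick.
\end{lemma}
\begin{proof}
Let $X = \{a, v, b\}$, and let $f'$ be the main face of $b$. We first show that $D - X$ cannot contain both an $x$--$y'$ path $Q$ and an $x'$--$y$ path $Q'$ of length at most five. By planarity, such paths have a common vertex $c$. Exchanging their parts after $c$ gives an $x$--$y$ walk and an $x'$--$y'$ walk of total length at most ten. By Lemmas~\ref{CORNER} and~\ref{SEVEN}, these are the paths $f - a$ and $f' - b$, and both $Q$ and $Q'$ have length five.

It follows that $Q[x, c]$ and $Q'[x', c]$ have the same length $\ell$, and the other two parts have length $5 - \ell$. By symmetry, assume that $\ell \leq 2$. The closed walk formed by $Q[x, c]$, $Q'[x', c]$ and $xwx'$ uses $xw$ exactly once. So it is a $6$-cycle, and it bounds a face not incident with $a$. This face has the corners $xwx'$, $wxp$ and $xpr$. Therefore $\deg(w) = \deg(p) = 2$ and $\deg(x) = 3$. Since $x$ is internal, this contradicts Lemma~\ref{BASIC}(a).

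Now suppose that $w$ is thin. The remaining argument is symmetric in $a$ and $b$, so we may assume that $Q$ does not exist. Apply Lemma~\ref{FOLD} with $U_{1} = \{x, y'\}$ and $P$ empty. Then $x$ and $y'$ have the same color, say $1$, and are not linked in $G - X$.

Assume first that $y$ and $x'$ do not both have color $1$. Give $a$ the color of $w'$, and give $b$ the color of $w$. This is proper, and at most one of $xay$ and $x'by'$ is bichromatic. If $xay$ is bichromatic, then $x$ and $y$ were not linked in its colors, because $yw'y'$ would extend the link to $y'$. The same holds for $x'by'$, using $x'wx$. So $G - v$ is safely colored. If $a$ and $b$ were doubly linked, say with color $2$, then $y$ and $x'$ would have color $3$, and $x$ and $y'$ would be $12$-linked in $G - X$. Hence $v$ can be colored.

Assume next that $y$ and $x'$ both have color $1$. As before, it is safe to give $a$ the color of $w'$, say $2$. If $x'$ and $y'$ are not $13$-linked, color $b$ with $3$ and $v$ with $1$. Otherwise $x'$ is not $13$-linked to $x$. Then $w$ has color $2$, and we can safely recolor it with $3$. Now $x'$ is not $12$-linked to $x$, while $y'$ is $12$-linked to $x$ through $w'$, $y$ and $a$. So we can color $b$ with $2$, and then $v$ with $3$.

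In both cases $G$ has a safe coloring. Thus $w$ is thick, and by symmetry so is $w'$.
\end{proof}

\begin{lemma}\label{ZIP}
If $a$ is poor and $\deg(r') \geq 3$, then $x$ has a neighbor other than $a, w, p$. If it has only one such neighbor, then that neighbor is thick.
\end{lemma}
\begin{proof}
Suppose not. Let $X = \{a, v, b\}$ and $P = wxprr'p'yw'y'$, which is a path by the girth condition. We fold $P$ at its middle vertex, taking
\[
U_{1} = \{r, p'\}, \qquad U_{2} = \{p, y\}, \qquad U_{3} = \{x, w'\}, \qquad U_{4} = \{w, y'\}.
\]
For $U_{1}$, condition (F3) follows from Lemma~\ref{CORNER}. By Lemma~\ref{EIGHT}(b), the only $p$--$y$ path of length at most five in $D - X$ is $prr'p'y$. The same lemma, applied to $a$ and to $b$ respectively, shows that $D - X$ has no $w'$--$x$ path and no $w$--$y'$ path of length at most five. So Lemma~\ref{FOLD} gives a safe coloring $\varphi$ of $H = G - X$.

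The edges $xp$, $x'w$ and $xw$ show that $\varphi(x) \neq \varphi(y)$, $\varphi(x') \neq \varphi(y')$ and $\varphi(x) \neq \varphi(y')$. Thus the colors of $a$ and $b$ are forced and safe. As the coloring does not extend to $v$, they are doubly linked, say with color $3$. We may then assume that
\[
\varphi(x) = \varphi(x') = \varphi(w') = 1, \qquad \varphi(y) = \varphi(y') = \varphi(p) = \varphi(w) = 2.
\]
In $H$, the vertices $x, x'$ are $13$-linked and $y, y'$ are $23$-linked. Since $x$ is internal, it has a neighbor $z$ of color $3$ in $H$. By our assumption, $z$ is thin and the neighbors of $x$ in $H$ are exactly $w, p, z$. The link continues beyond $z$, so the other neighbor of $z$ has color $1$.

We claim that $p$ and $w$ are not $23$-linked in $H$. Otherwise $H_{23}$ contains a $p$--$w$ path and a $y$--$y'$ path, both leading from $U_{2}$ to $U_{4}$. At least one of $w, y'$ is not on $C$. This vertex is an end of exactly one of the two paths, so some edge at it lies on exactly one of them. By ($\ast$), that edge belongs to $P$, so it is $wx$ or $y'w'$. But these edges have an end of color $1$. This proves the claim.

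Uncolor $x, z, a, b$. By the claim, we can safely color $x$ with $3$. Then color $z, a, b, v$ with $2, 1, 3, 2$ in this order. Each of these vertices has exactly two colored neighbors at its turn, and their colors differ. Hence the coloring of $G$ is safe, a contradiction.
\end{proof}

We finish by discharging in $D$. A \textbf{spoke} is an edge of $D$ with exactly one end on $K$. Give each internal vertex $u$ the charge $\mu(u) = 2\deg(u) - 6$, each inner face $f$ the charge $\mu(f) = |f| - 6$, and each spoke the charge $2$. Summing $2\deg(u) - 6$ and $|f| - 6$ over all vertices and faces of $D$ gives $-12$ by Euler's formula. As $K$ has no chord, the charges we have assigned satisfy
\begin{equation}\label{TOTAL}
\sum \mu = |K| - 6.
\end{equation}
Apply the following rules, and let $\mu'$ denote the final charge.

\begin{enumerate}[label = \textbf{R\arabic*.}, ref = R\arabic*]
\item\label{R1} A thin vertex takes $1$ from each internal neighbor and $1$ from each incident spoke.
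\item\label{R2} Let $a$ be a minor vertex with thin neighbor $v$ and partner $b$.
\begin{enumerate}
\item If $a$ or $v$ is incident with a spoke, then $a$ takes $1$ from this spoke. (There is at most one, by Lemma~\ref{BASIC}(d).)
\item If there is no such spoke and $b$ is not minor, then $a$ takes $1$ from $b$.
\item In the remaining case $a$ is poor, and it takes $1$ from its main face.
\end{enumerate}
\item\label{R3} Let $f = [axprr'p'y]$ be the main face of a poor vertex $a$, read in either direction. If $p$ or $r$ is also a poor vertex with main face $f$, then $x$ gives $\frac{1}{2}$ to $f$ on behalf of $a$.
\end{enumerate}

\begin{lemma}\label{FACES}
Every inner face and every spoke has nonnegative final charge.
\end{lemma}
\begin{proof}
A spoke loses at most $1$ by each of \ref{R1} and \ref{R2}. A face $f$ loses charge only if it is the main face of $n \geq 1$ poor vertices, and then it is a $7$-face. By Lemma~\ref{WTHICK}, no two of these vertices are adjacent. Thus any two of them are at distance two or three on $f$, and each pair brings $f$ a total of $1$ by \ref{R3}. So $\mu'(f) = 1 - n + \binom{n}{2} \geq 0$.
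\end{proof}

\begin{lemma}\label{VERTICES}
Every internal vertex has nonnegative final charge.
\end{lemma}
\begin{proof}
Suppose that $x$ gives charge on behalf of $a$ by \ref{R3}, and use the notation of Figure~\ref{POOR}. Then $p$ is thick. By Lemma~\ref{WTHICK}, $w, a, p$ are three consecutive thick neighbors of $x$. We claim that
\begin{equation}\label{HELP}
s(x) \geq 4, \quad \text{or} \quad s(x) = 3 \text{ and } t(x) \geq 2.
\end{equation}
Assume that $s(x) = 3$ and $t(x) \leq 1$. If $r$ is poor with main face $f$, then $\deg(r') \geq 3$, contrary to Lemma~\ref{ZIP}. So $p$ is poor with main face $f$. By Lemma~\ref{WTHICK} applied to $p$, the neighbor of $x$ following $w, a, p$ is thick. It must be $w$, and so $\deg(x) = 3$. Lemma~\ref{ZIP}, applied to $a$ and to $p$, now gives $\deg(r') = \deg(p') = 2$. Then $y$ lies on $K$, a contradiction. This proves \eqref{HELP}.

Thin vertices and minor vertices end with charge $0$. Let $u$ be any other internal vertex, and write $s = s(u)$ and $t = t(u)$. After \ref{R1}, it has charge $2s + t - 6$. By Lemma~\ref{FLANK}(c), it loses charge under \ref{R2} only through a thin neighbor that lies between two thick neighbors around $u$, and it loses at most $1$ through each.

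If $s \leq 1$, then $u$ loses nothing more, and $\mu'(u) \geq 0$ by Lemma~\ref{BASIC}(a).

If $s = 2$, then $t \geq 2$, and \ref{R3} does not apply. If \ref{R2} does not apply either, then $\mu'(u) = t - 2 \geq 0$. Otherwise the thick neighbors are separated by one thin neighbor on one side and by $t - 1$ on the other. By Lemma~\ref{BASIC}(b), $t \geq 4$. So \ref{R2} applies only once, and $\mu'(u) = t - 3 > 0$.

If $s = 3$ and \ref{R3} does not apply, then $\mu'(u) \geq t - t = 0$. If it does apply, then the three thick neighbors are consecutive and $t \geq 2$ by \eqref{HELP}. In this case \ref{R2} does not apply, and \ref{R3} applies only on behalf of the middle thick neighbor. So $\mu'(u) = t - \frac{1}{2} > 0$.

If $s \geq 4$, then $\mu'(u) \geq (2s + t - 6) - t - \frac{s}{2} \geq 0$.
\end{proof}

\begin{lemma}\label{SURPLUS}
The sum of the final charges is at least $|K|/3$.
\end{lemma}
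\begin{proof}
Call a spoke \textbf{empty} if its final charge is $0$. This happens exactly when its internal end is thin and has a minor neighbor. Every other spoke keeps at least $1$. For an inner face $f$, let $\sigma(f)$ be $\mu'(f)$ plus half the final charge of each spoke on $f$. By Lemmas~\ref{FACES} and~\ref{VERTICES}, it suffices to prove that $\sigma(f) \geq k/3$ whenever $f$ has $k \geq 1$ edges on $K$.

Such a face contains a $K$-path, so $k \leq |f| - 4$ by Lemma~\ref{BASIC}(d). If $|f| \geq 8$, then $f$ has no thin vertex and hence no empty spoke. Thus $\sigma(f) \geq |f| - 5 \geq k/3$.

Let $|f| \leq 7$. Then $k \leq 3$, and $f$ contains exactly one $K$-path $R$, of length $|f| - k$. If neither spoke of $R$ is empty, then $\sigma(f) \geq 1$. So assume that $R = bvax\dots b'$, where $v$ is thin and $a$ is minor. Let $e$ be the last edge of $R$.

Suppose that $f$ is a $6$-face. If $k = 2$, then $R = bvaxb'$. The vertex $x$ is thick, and it is not minor by Lemma~\ref{SEVEN}. So $e$ keeps $2$, and $\sigma(f) \geq 1$. If $k = 1$, then $e$ is not empty by Lemma~\ref{ADJ}, and $\sigma(f) \geq \frac{1}{2}$.

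Suppose that $f$ is a $7$-face. If it loses no charge, then $\sigma(f) \geq 1$. Otherwise it is the main face of a poor vertex $u$ on $R$. Clearly $u \notin \{v, a\}$. Also $u \neq x$, since $ax$ lies on two $7$-faces, whereas every edge at a poor vertex lies on a $6$-face. As $u$ has no neighbor on $K$, we get $R = bvaxuu'b'$ and $k = 1$. The vertex $u'$ is thick, so $e$ is not empty and $\sigma(f) \geq \frac{1}{2}$.
\end{proof}

By \eqref{TOTAL} and Lemma~\ref{SURPLUS}, we have $|K| - 6 \geq |K|/3$, that is, $|K| \geq 9$. This contradicts the choice of $K$ and completes the proof of Theorem~\ref{MAIN}. \qed

\section{Final discussion}\label{sec:3}
The largest acyclic chromatic number of a planar graph of girth at least $g$ is now known for every $g \neq 5$. It is five for $g \leq 4$ by \cite{B, KM}, and three for $g \geq 6$ by Theorem~\ref{SIX}. For $g = 5$ it is three or four, and our argument does not decide which.

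\begin{problem}
Is every planar graph of girth five acyclically $3$-colorable?
\end{problem}

Our proof identifies vertices, so it does not apply to list coloring. For acyclic $3$-choosability, the best girth bound we know is still the bound seven from Theorem~\ref{BCIR}.

\begin{problem}
Is every planar graph of girth six acyclically $3$-choosable?
\end{problem}

Finally, planarity might be replaceable by a density condition. Every planar graph of girth at least six satisfies the hypothesis of the next problem. The constant $-3$ cannot be raised to $-2$, as $K_{3, 3}$ minus an edge shows. In that graph the two $3$-vertices on either side have three common neighbors, so an acyclic $3$-coloring would need distinct colors on all four $3$-vertices.

\begin{problem}
Is a graph acyclically $3$-colorable whenever each of its nonempty subgraphs $H$ satisfies $2|E(H)| \leq 3|V(H)| - 3$?
\end{problem}

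\end{document}
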